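\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
  \newtheorem{theorem}[equation]{Theorem}
  \newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
  \newtheorem{definition}[equation]{Definition}
  \newtheorem{lemma}[equation]{Lemma}
  \newtheorem{notation}[equation]{Notation}
  \newtheorem{warning}[equation]{Warning}
\theoremstyle{remark}
  \newtheorem{remark}[equation]{Remark}
  \newtheorem{example}[equation]{Example}

\renewcommand{\AA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\renewcommand{\O}{\mathcal O}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
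\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\spec}{Spec}

\begin{document}
\title{Toric Good Moduli Space Morphisms: A Proof by Comparing Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D23, 14M25.}

\begin{abstract}
 This paper gives a short proof of the theorem of Geraschenko and Satriano \cite[Theorem 6.3]{gs} which determines when a morphism of non-strict stacky fans induces a good moduli space morphism. The theorem is proved in its original generality and in every characteristic.

 Computing character groups with the injective resolution $\QQ\to\QQ/\ZZ$ of $\ZZ$, we identify the monomials of a given degree with the rational linear functionals which lift a given character and satisfy a given inequality. Both directions of the theorem are read off from this description.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

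In \cite{gs}, Geraschenko and Satriano attach an Artin stack $\X_{\Sigma,\beta}=[X_\Sigma/G_\beta]$ to a fan $\Sigma$ on a lattice $L$ and a homomorphism $\beta\colon L\to N$, and they translate properties of these stacks into combinatorics. A central result of their theory, \cite[Theorem 6.3]{gs}, decides which morphisms of stacky fans induce good moduli space morphisms in the sense of Alper \cite{alper}. It applies to Cox constructions, canonical stacks and fantastacks, and it has recently been used to identify coarse moduli spaces in \cite{bef}. We restate it as Theorem \ref{thm:main} and prove it by a direct computation.

The following earlier work is closest to ours.
\begin{description}
 \item[Proofs by Factorization.] The original proof \cite[\S 6.2]{gs} is organized into nine lemmas and two propositions, and it draws on both appendices of that paper. For sufficiency, the morphism is factored into three morphisms of special types. For necessity, it is restricted to stacky tori, which are then split into products. Monahan \cite{monahan} proves a horospherical version, in characteristic $0$ and with $N$ a lattice, also by means of a three-step factorization.
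 \item[Monomials and Lattice Points.] It is classical that the graded pieces of a toric coordinate ring have bases indexed by lattice points of polyhedra \cite[\S\S 4.3 and 5.4]{cls}. When the target is a toric variety, \cite[Lemma 6.10]{gs} tests for a good moduli space by comparing invariant monomials. Our argument extends that idea from degree zero to all degrees. Decompositions of toric pushforwards by characters appear in \cite{thomsen} for Frobenius morphisms and in \cite[\S 2.4]{hhl} for finite quotients.
 \item[Gale Duality with Torsion.] The definition of the character group of $G_\beta$ by a derived dual comes from Borisov, Chen, and Smith \cite[\S 2]{bcs}. Both there and in \cite{gs}, the group is made explicit by choosing a free resolution of $N$.
\end{description}

We resolve $\ZZ$ injectively instead, which requires no choices. A character of $G_\beta$ is then represented by a pair of homomorphisms $m\colon L\to\QQ$ and $\chi\colon N\to\QQ/\ZZ$, provided that $\cok\beta$ is finite. The monomials of this degree on the chart of a cone $\sigma$ correspond to the elements of
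\[
 \{\lambda\colon N\to\QQ \mid \lambda\text{ lifts }\chi\text{, and }\lambda\beta\le m\text{ on }\sigma\},
\]
and pulling back monomials corresponds to composing functionals with the given map $\phi\colon N\to N'$. The theorem thereby becomes a question about when a functional factors through $\phi$. In answering it, we do not need to factor the morphism, change the presentation of either stack, or separate the torsion of $N$ from its free part.

\subsection*{Organization of This Paper}

Section \ref{sec:definitions} recalls the construction of $\X_{\Sigma,\beta}$ and describes its monomials (Lemma \ref{lem:monomials}). Section \ref{sec:gms} states the theorem, reduces it to a comparison of monomials (Proposition \ref{prop:criterion}), and carries out the comparison. We end with examples showing why degree zero alone is not enough.

\begin{remark}
 As in \cite{gs}, the base is an algebraically closed field $k$ of arbitrary characteristic. The proof takes only definitions from \cite{gs}. Apart from the basic formalism of quasi-coherent sheaves on stacks, its inputs are the three standard facts in Remark \ref{rmk:facts}.
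\end{remark}

\section{Definitions}\label{sec:definitions}

For a finitely generated abelian group $A$, we write $A^*=\Hom(A,\ZZ)$, and $D(A)=\spec k[A]$ is the diagonalizable group scheme with character group $A$. Cones on a lattice $L$ are rational polyhedral cones in $L\otimes\RR$, and homomorphisms are extended linearly when they are evaluated on cones. The toric variety $X_\Sigma$ of a fan $\Sigma$ is covered by the charts $X_\sigma=\spec k[\sigma^\vee\cap L^*]$ for $\sigma\in\Sigma$. The monomial with exponent $u\in L^*$ is written $x^u$.

\subsection{Non-strict Stacky Fans and Their Morphisms}

The next two definitions are those of \cite[\S\S 2.2 and 3]{gs}.

\begin{definition}\label{def:fan}
 A \emph{non-strict stacky fan} $(\Sigma,\beta)$ consists of a fan $\Sigma$ on a lattice $L$, a finitely generated abelian group $N$, and a homomorphism $\beta\colon L\to N$. Let $C(\beta)$ be the complex $[L\to N]$, with $N$ in degree $0$, and put
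 \[
  A_\beta^i=H^i\bigl(R\Hom(C(\beta),\ZZ)\bigr),\qquad A_\beta=A_\beta^0\oplus A_\beta^1,\qquad G_\beta=D(A_\beta).
 \]
 The projection $C(\beta)\to L[1]$ induces $\delta\colon L^*\to A_\beta^1$. Let $G_\beta$ act on $X_\Sigma$ by giving $x^u$ the degree $\delta(u)$. The associated \emph{non-strict toric stack} is $\X_{\Sigma,\beta}=[X_\Sigma/G_\beta]$.
\end{definition}

\begin{definition}\label{def:morphism}
 A \emph{morphism} $(\Phi,\phi)\colon(\Sigma,\beta)\to(\Sigma',\beta')$ is a commutative square of groups
 \[\xymatrix{
  L\ar[r]^\Phi\ar[d]_\beta & L'\ar[d]^{\beta'}\\
  N\ar[r]^\phi & N'
 }\]
 in which $\Phi$ carries each cone of $\Sigma$ into some cone of $\Sigma'$. By functoriality it gives $\rho\colon A_{\beta'}\to A_\beta$ with $\rho(A^i_{\beta'})\subseteq A^i_\beta$. The toric morphism $g\colon X_\Sigma\to X_{\Sigma'}$, for which $g^*x^u=x^{u\Phi}$, is equivariant with respect to $D(\rho)\colon G_\beta\to G_{\beta'}$. We denote the resulting morphism of quotients by $f\colon\X_{\Sigma,\beta}\to\X_{\Sigma',\beta'}$.
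\end{definition}

\begin{notation}
 For $\sigma'\in\Sigma'$, we write $\Phi^{-1}(\sigma')$ for the subfan $\{\sigma\in\Sigma\mid\Phi(\sigma)\subseteq\sigma'\}$. A fan \emph{is a single cone} $\sigma$ if it is the set of faces of $\sigma$. For $\tau\in\Sigma$, the subgroup of $L$ generated by $\tau\cap L$ is written $\tau^\gp$.
\end{notation}

\begin{remark}[Standard facts]\label{rmk:facts}
 We use the following without proof.
 \begin{enumerate}
  \item[(a)] We have $g^{-1}(X_{\sigma'})=X_{\Phi^{-1}(\sigma')}$, and the toric variety of a fan is affine exactly when the fan is a single cone \cite[\S\S 1.3, 3.2, and 3.3]{cls}. Hence $g$ is affine exactly when every $\Phi^{-1}(\sigma')$ is a single cone.
  \item[(b)] (Serre's criterion.) A quasi-compact separated morphism of schemes is affine if and only if its pushforward is exact on quasi-coherent sheaves \cite[Corollaire 5.2.2]{ega}.
  \item[(c)] An action of $D(A)$ on $\spec R$ is an $A$-grading of $R$. Quasi-coherent sheaves on $[\spec R/D(A)]$, that is, equivariant quasi-coherent sheaves on $\spec R$, are $A$-graded $R$-modules \cite[Expos\'e I, 4.7.3]{sga3}.
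 \end{enumerate}
\end{remark}

\subsection{Weights and Monomials}\label{subsec:weights}

A bar over a $\QQ$-valued homomorphism denotes its reduction modulo $\ZZ$.

\begin{definition}
 A \emph{weight} of $\beta\colon L\to N$ is a pair $(m,\chi)$ of homomorphisms $m\colon L\to\QQ$ and $\chi\colon N\to\QQ/\ZZ$ with $\overline m=\chi\beta$. Given a weight and a cone $\sigma\in\Sigma$, we set
 \[
  \Lambda_\sigma(m,\chi)=\{\lambda\in\Hom(N,\QQ)\mid \overline\lambda=\chi\text{, and }\lambda\beta\le m\text{ on }\sigma\}.
 \]
\end{definition}

Since $\QQ\to\QQ/\ZZ$ is an injective resolution of $\ZZ$, the object $R\Hom(C(\beta),\ZZ)$ is represented, functorially in $\beta$, by the total complex
\[
 \Hom(N,\QQ)\xrightarrow{\lambda\mapsto(\lambda\beta,\overline\lambda)}
 \Hom(L,\QQ)\oplus\Hom(N,\QQ/\ZZ)\xrightarrow{(m,\chi)\mapsto\overline m-\chi\beta}
 \Hom(L,\QQ/\ZZ)
\]
in degrees $0,1,2$. Its $1$-cocycles are the weights, and we write $[m,\chi]\in A^1_\beta$ for the class of a weight. The two terms involving $L$ form a subcomplex with first cohomology $L^*$, whose inclusion induces $\delta$.\footnote{Another sign convention may replace $\delta$ by $-\delta$ for all $\beta$. This composes each action with inversion on the group, and affects neither the stacks nor the morphisms between them.} Therefore
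\begin{equation}\label{eq:formulas}
 A_\beta^0=(\cok\beta)^*,\qquad \delta(u)=[u,0],\qquad \rho[m,\chi]=[m\Phi,\chi\phi],
\end{equation}
where in the last formula $(m,\chi)$ is a weight of $\beta'$.

\begin{lemma}[``Monomials are lifts'']\label{lem:monomials}
 Suppose $\cok\beta$ is finite. For every $\sigma\in\Sigma$ and every weight $(m,\chi)$, the rule $\lambda\mapsto x^{m-\lambda\beta}$ is a bijection from $\Lambda_\sigma(m,\chi)$ to the set of monomials of degree $[m,\chi]$ in $k[\sigma^\vee\cap L^*]$.
\end{lemma}
\begin{proof}
 If $\overline\lambda=\chi$, then $m-\lambda\beta$ vanishes modulo $\ZZ$, so it lies in $L^*$. An element $u\in L^*$ satisfies $[u,0]=[m,\chi]$ exactly when $(m-u,\chi)$ is a coboundary, that is, when $u=m-\lambda\beta$ for some $\lambda$ with $\overline\lambda=\chi$. This $\lambda$ is unique because $\Hom(\cok\beta,\QQ)=0$. Finally, $u\in\sigma^\vee$ means that $\lambda\beta\le m$ on $\sigma$.
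\end{proof}

\section{Toric Good Moduli Space Morphisms}\label{sec:gms}

\subsection{The Characterization}

\begin{definition}[{\cite{alper}, \cite[Definition 6.1]{gs}}]
 Let $f\colon\X\to\Y$ be a quasi-compact, quasi-separated morphism of algebraic stacks. One calls $f$ a \emph{good moduli space morphism} when $f_*$ is exact on quasi-coherent sheaves and $\O_\Y\to f_*\O_\X$ is an isomorphism.
\end{definition}

All of our stacks are of finite type over $k$ with affine diagonal, so the two finiteness conditions hold automatically.

\begin{definition}[{\cite[Definition 6.2]{gs}}]\label{def:unstable}
 A cone $\tau\in\Sigma$ is \emph{unstable} if, for $\lambda\in N^*$, the inequality $\lambda\beta\ge0$ on $\tau$ forces $\lambda\beta=0$ on $\tau$.
\end{definition}

By rescaling $\lambda$, one gets the same notion if the inequality is reversed or if $\lambda$ is allowed to take rational values.

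\begin{theorem}[{Geraschenko--Satriano \cite[Theorem 6.3]{gs}}]\label{thm:main}
 Suppose $(\Phi,\phi)\colon(\Sigma,\beta\colon L\to N)\to(\Sigma',\beta'\colon L'\to N')$ is a morphism of non-strict stacky fans and $\cok\beta$ is finite. Then $f\colon\X_{\Sigma,\beta}\to\X_{\Sigma',\beta'}$ is a good moduli space morphism exactly when all of the following hold:
 \begin{enumerate}
  \item for each $\sigma'\in\Sigma'$, the fan $\Phi^{-1}(\sigma')$ is a single cone $\sigma$, and $\Phi(\sigma)=\sigma'$;
  \item the cone $\tau=\Phi^{-1}(0)$ is unstable;
  \item $\phi(N)=N'$;
  \item $\beta(\tau^\gp)$ has finite index in $\ker\phi$.
 \end{enumerate}
\end{theorem}

The inclusion $\beta(\tau^\gp)\subseteq\ker\phi$ implicit in (4) holds because $\phi\beta=\beta'\Phi$ and $\Phi(\tau)=0$.

\subsection{Proof of Theorem \ref{thm:main}}

Throughout this subsection, $(\Phi,\phi)$ is a morphism with $\cok\beta$ finite, and $f$, $g$, and $\rho$ are as in Definition \ref{def:morphism}. The first lemma is a routine application of Remark \ref{rmk:facts}; arguments like its first paragraph can be found in \cite[\S 3]{alper}.

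\begin{lemma}[``Check degree by degree'']\label{lem:graded}
 The morphism $f$ is a good moduli space morphism if and only if, for every $\sigma'\in\Sigma'$, the fan $\Phi^{-1}(\sigma')$ is a single cone $\sigma$ and
 \[
  g^*\colon k[\sigma'^\vee\cap L'^*]_{a}\longrightarrow k[\sigma^\vee\cap L^*]_{\rho(a)}
 \]
 is bijective for every $a\in A_{\beta'}$.
\end{lemma}
\begin{proof}
 The quotient maps $p\colon X_\Sigma\to\X_{\Sigma,\beta}$ and $p'\colon X_{\Sigma'}\to\X_{\Sigma',\beta'}$ are torsors under affine groups. They are therefore affine, so $p_*$ and $p'_*$ preserve and reflect exactness. If $f_*$ is exact, then so is $f_*p_*=p'_*g_*$, and hence so is $g_*$. By Remark \ref{rmk:facts}(a) and (b), every $\Phi^{-1}(\sigma')$ is then a single cone. We may thus assume this condition in both directions.

 Pushforward commutes with restriction to open substacks, so we can compute $f_*$ over each $[X_{\sigma'}/G_{\beta'}]$. Write $X_{\sigma'}=\spec R'$ and $X_\sigma=\spec R$, and use Remark \ref{rmk:facts}(c). The pullback of a graded $R'$-module $M'$ is $M'\otimes_{R'}R$, with $M'_a\otimes1$ in degree $\rho(a)$. A graded map from this module to a graded $R$-module $M$ amounts to an $R'$-linear map $M'\to M$ which sends each $M'_a$ into $M_{\rho(a)}$. The right adjoint $f_*$ is consequently given by
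 \[
  (f_*M)_a=M_{\rho(a)}\qquad(a\in A_{\beta'}).
 \]
 This functor is exact, and the map $R'\to f_*R$ is, in degree $a$, the map in the statement.
\end{proof}

\begin{proposition}\label{prop:criterion}
 The morphism $f$ is a good moduli space morphism if and only if $\cok\beta'$ is finite and, for every $\sigma'\in\Sigma'$, the fan $\Phi^{-1}(\sigma')$ is a single cone $\sigma$ and the map
 \begin{equation}\label{eq:star}
  \Lambda_{\sigma'}(m,\chi)\longrightarrow\Lambda_\sigma(m\Phi,\chi\phi),\qquad \lambda'\longmapsto\lambda'\phi
 \end{equation}
 is bijective for every weight $(m,\chi)$ of $\beta'$.
\end{proposition}
\begin{proof}
 Suppose $f$ is a good moduli space morphism, and let $a\in A^0_{\beta'}$. Then $\rho(a)\in A_\beta^0=0$, so the target of the bijection in Lemma \ref{lem:graded} contains $1$. Its source must then contain a monomial. All monomials have degrees in $A^1_{\beta'}$, so $a=0$. By \eqref{eq:formulas}, $\cok\beta'$ is finite.

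 We may therefore assume that both cokernels are finite. Every $a\in A_{\beta'}$ is now the class of a weight $(m,\chi)$. By \eqref{eq:formulas} and Lemma \ref{lem:monomials}, the two sets in \eqref{eq:star} index the monomial bases of the two vector spaces in Lemma \ref{lem:graded}. Since
 \[
  g^*x^{m-\lambda'\beta'}=x^{m\Phi-(\lambda'\phi)\beta},
 \]
 the map $g^*$ is the linear extension of \eqref{eq:star}. So one is bijective exactly when the other is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 \emph{Sufficiency.} Assume (1)--(4). By (3), $\cok\beta'$ is a quotient of $\cok\beta$, hence finite, and \eqref{eq:star} is injective. To see that \eqref{eq:star} is surjective, take $\lambda\in\Lambda_\sigma(m\Phi,\chi\phi)$. Since $\tau\subseteq\sigma$ and $\Phi(\tau)=0$, we have $\lambda\beta\le0$ on $\tau$. So $\lambda$ vanishes on $\beta(\tau^\gp)$ by (2), it vanishes on $\ker\phi$ by (4), and it equals $\lambda'\phi$ for some $\lambda'\colon N'\to\QQ$ by (3). The conditions on $\lambda$ now read
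 \[
  \overline{\lambda'}\phi=\chi\phi,\qquad \lambda'\beta'\Phi\le m\Phi\ \text{ on }\sigma.
 \]
 As $\phi(N)=N'$ and $\Phi(\sigma)=\sigma'$, they say that $\lambda'\in\Lambda_{\sigma'}(m,\chi)$. By Proposition \ref{prop:criterion}, $f$ is a good moduli space morphism.

 \emph{Necessity.} Assume $f$ is a good moduli space morphism. By Proposition \ref{prop:criterion}, each $\Phi^{-1}(\sigma')$ is a single cone and each map \eqref{eq:star} is bijective. For the zero cone and the zero weight, this is the bijection
 \[
  N'^*\longrightarrow\{\lambda\in N^*\mid\lambda\beta\le0\text{ on }\tau\},\qquad\lambda'\longmapsto\lambda'\phi.
 \]
 Injectivity shows that $\cok\phi$ is finite. Surjectivity shows that every $\lambda$ in the right-hand set vanishes on $\ker\phi$, and so on $\beta(\tau^\gp)$. This proves (2). It also shows that every homomorphism $N/\beta(\tau^\gp)\to\ZZ$ vanishes on $(\ker\phi)/\beta(\tau^\gp)$. That finitely generated subgroup is therefore torsion, which proves (4).

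 Next let $\sigma'\in\Sigma'$ have pre-image $\sigma$, and let $(m,\chi)$ be a weight of $\beta'$. We claim that
 \begin{equation}\label{eq:claim}
  \text{if $\chi\phi=0$ and $m\ge0$ on $\Phi(\sigma)$, then $\chi=0$ and $m\ge0$ on $\sigma'$.}
 \end{equation}
 The hypothesis says that $0\in\Lambda_\sigma(m\Phi,\chi\phi)$, so $\lambda'\phi=0$ for some $\lambda'\in\Lambda_{\sigma'}(m,\chi)$. Since $\cok\phi$ is finite, $\lambda'=0$. Thus $0\in\Lambda_{\sigma'}(m,\chi)$, which is the conclusion.

 Apply \eqref{eq:claim} to the weights $(m,0)$ with $m\in L'^*$. The rational polyhedral cone $\Phi(\sigma)$ is cut out by the integral functionals which are non-negative on it, so $\sigma'\subseteq\Phi(\sigma)$. This proves (1).

 Finally, let $\chi\colon N'\to\QQ/\ZZ$ be any homomorphism with $\chi\phi=0$. Since $L'$ is free, $\chi\beta'$ lifts to some $m\colon L'\to\QQ$. Applying \eqref{eq:claim} to the weight $(m,\chi)$ and the cone $\sigma'=0$ gives $\chi=0$. Hence $\Hom(\cok\phi,\QQ/\ZZ)=0$, which proves (3).
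\end{proof}

\subsection{Examples}

The first example shows how degree zero detects instability. In the next two, $g^*$ is an isomorphism on the invariants of every chart, and the failure is visible only in another degree.

\begin{example}
 Let $\tau$ be the first quadrant in $L=\ZZ^2$, let $N=\ZZ$, and let $L'=N'=0$, so that the target is $\spec k$. For $\beta(s,t)=s-t$, we have $\Lambda_\tau(0,0)=\{0\}$, and $f$ is a good moduli space morphism, as observed in \cite[\S 6.3]{gs}. For $\beta(s,t)=s+t$, we have $\Lambda_\tau(0,0)=\ZZ_{\le0}$. Its elements correspond to the invariant monomials $(x_1x_2)^n$ with $n\ge0$, and condition (2) fails.
\end{example}

\begin{example}
 Let $L=L'=N=0$ and $N'=\ZZ/2$, so that $f$ is $\spec k\to B\mu_2$. The non-zero character $\chi$ of $N'$ has no lift to $\QQ$, while $\chi\phi=0$ has one. For the weight $(0,\chi)$, the map \eqref{eq:star} is $\varnothing\to\{0\}$. Only condition (3) fails.
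\end{example}

\begin{example}
 Let $N=N'=0$, and let $\Phi\colon\ZZ\to\ZZ^2$ be the diagonal map from the fan of $\AA^1$ to the fan of $\AA^2$. Then $f$ is $[\AA^1/\GG_m]\to[\AA^2/\GG_m^2]$. For the first quadrant $\sigma'$ and the weight $(m,0)$ with $m(s,t)=s-t$, the map \eqref{eq:star} is again $\varnothing\to\{0\}$. Only the requirement $\Phi(\sigma)=\sigma'$ in (1) fails.
\end{example}

\begin{warning}
 Theorem \ref{thm:main} needs its hypothesis on $\cok\beta$, as an example from \cite[Appendix B]{gs} shows. Take trivial fans, $L=0$, $L'=N=N'=\ZZ$, and $\beta'=\phi=\id$. Conditions (1)--(4) hold, but $f\colon B\GG_m\to\GG_m$ pushes the structure sheaf forward to a skyscraper sheaf.
\end{warning}

\end{document}
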